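\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\YYY}{\mathscr{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sm}{\mathrm{sm}}
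\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Framed log structures and toric algebraic stacks]{Framed log structures, torus quotients\\ and toric algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iwanari's theorem that the toric algebraic stack of a stacky fan, over any base scheme, is a smooth tame algebraic stack whose coarse moduli space is the toric variety. The same argument proves his theorem on toroidal embeddings. We add a frame to the log structures in the moduli problem, and find that the framed problem is represented by the product of an affine space and a torus.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we study the moduli of the admissible FR morphisms of Iwanari \cite{I}. These are the morphisms of log schemes which, at every point, resolve the characteristic monoid of the target by a free monoid in a prescribed way. When the target is a simplicial toric variety $X_\Sigma$ over a scheme $S$, their moduli stack is called a \emph{toric algebraic stack}. The main theorem of \cite{I} says that it is a smooth tame algebraic stack with finite diagonal and coarse moduli space $X_\Sigma$. A companion theorem treats toroidal embeddings. We prove both in full (see Theorems~\ref{toric} and~\ref{toroidal}), without using any result of \cite{I}.

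\vspace{1mm}

The proof rests on one equation. Let $\sigma$ be a simplicial cone, with marked lattice points $b_1,\dots,b_r$ on its rays. An admissible FR morphism to $X_\sigma$ is given by a log structure $\alpha:\MMM\to\OO$ and a homomorphism $\eta:\sigma^\vee\cap M\to\MMM$. \'Etale locally we can write
\[
\eta(p)=u(p)\,s_1^{\langle p,b_1\rangle}\cdots s_r^{\langle p,b_r\rangle},
\]
where the $s_i$ are sections of $\MMM$ and $u(p)$ is a unit. We call $(s_1,\dots,s_r)$ a \emph{frame}. The functions $\alpha(s_i)$ and the point $u$ of the torus $T$ are arbitrary, and they determine the framed object. The frame is unique up to units. Therefore the moduli stack is
\[
[(\Aff^r\times T)/\GG_m^r].
\]
Both the scheme and the group are smooth, so the stack is algebraic and smooth over any base. It is tame because taking the degree zero part of a graded module is exact.

\vspace{1mm}

The proof in \cite{I} in effect normalizes $u=1$. This requires roots of units, which exist only fppf locally \cite[Proposition 2.17]{I}, and it leaves a finite group scheme which need not be smooth. That proof then uses Olsson's fppf descent for log structures, his modular description of toric quotient stacks \cite[Theorem A.1, Proposition 5.20]{O}, and Artin's theorem on quotients by flat groups. Satriano \cite{S} extended the theory to non-simplicial cones with a simpler treatment of the monoids, but his proof keeps these steps. Borne and Vistoli \cite[Section 4]{BV} construct general root stacks of log schemes, after developing Deligne--Faltings structures, their charts and systems of denominators. To apply their theory here one must also turn Iwanari's pointwise condition into a system of denominators. Keeping $u$ as a coordinate makes all of these steps unnecessary.

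Frames also give the universal property in the toroidal theorem, which is deduced in \cite{I} from the purity lemma of Abramovich and Vistoli. Here it comes down to the fact that a Weil divisor on a regular scheme is Cartier.

\vspace{1mm}

Several ingredients are due to others. The formula in Lemma~\ref{mfr} is Satriano's \cite[Proposition 2.2]{S}, and the uniqueness argument in Step 1 of Proposition~\ref{quotient} appears in \cite[Proposition 3.5]{I}. Lifting generators of a free characteristic monoid is the standard link between log structures and $[\Aff^r/\GG_m^r]$, going back to Deligne and Faltings (cf.\ \cite[Complement 1]{K1}, \cite[Section 5]{O}). The torus quotient itself is a special case of the local model of a root stack in \cite{BV}. It is also a form of Cox's functor \cite{C}, which Perroni \cite{P} and Iwanari \cite{I2} compared with toric algebraic stacks in characteristic zero. Torus-invariant Cartier divisors are used to construct such maps in \cite{C} and \cite{GS}. Our contribution is the direct passage from the pointwise definition to the torus quotient, and the resulting proofs.

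\vspace{1mm}

Section 1 fixes notation. In section 2 we put the admissibility condition into explicit form. In section 3 we introduce frames and prove the toroidal theorem. Section 4 deduces the main theorem.

\vspace{2mm}

{\bf Notations And Conventions}

\smallskip
\begin{enumerate}
\item Monoids are commutative, $\NN$ contains $0$, and $e_1,\dots,e_r$ is the standard basis of $\NN^r$. We write $x^a=\prod x_i^{a_i}$.

\item Algebraic stacks are those of \cite[4.1]{LM}, and schemes and algebraic spaces are quasi-separated. A morphism $\pi:\XXX\to X$ to an algebraic space is a \emph{coarse moduli map} if it is initial among morphisms to algebraic spaces and is bijective on isomorphism classes of points over each algebraically closed field. A locally finitely presented algebraic stack with finite diagonal and coarse moduli map $\pi$ is \emph{tame} if $\pi_*$ is exact on quasi-coherent sheaves \cite{AOV}.

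\item Beyond the foundations of toric varieties, log structures and stacks, we quote one theorem, which is also used in \cite{I}. It is the classical theorem on finite quotients of affine schemes (\cite[Proposition 5.1]{KM} in the noetherian case, and \cite[Theorem 3.1]{Con} or \cite[Section 4]{R} in general):

\smallskip
\noindent (Q) \emph{If an algebraic stack $\XXX$ admits a finite locally free surjection from an affine scheme, then $\XXX\to\Spec\Gamma(\XXX,\OO)$ is a coarse moduli map.}
\end{enumerate}

\section{Toric, Toroidal and Logarithmic Geometry}

This section lists the standard facts that we need. See \cite{F}, \cite{AMRT} for toric geometry and \cite{K1}, \cite{K2} for log geometry.

\subsection{Toric varieties}
Fix a scheme $S$ and dual lattices $N$ and $M$. The points of the torus $T=\Spec\OO_S[M]$ with values in an $S$-scheme $Z$ are the homomorphisms $M\to\Gamma(Z,\OO^*)$. Cones in $N_\RR$ are strictly convex, rational and polyhedral. For a cone $\sigma$ put
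\[
P_\sigma=\sigma^\vee\cap M,\qquad \Pbar_\sigma=P_\sigma/(\sigma^\perp\cap M),\qquad X_\sigma=\Spec\OO_S[P_\sigma].
\]
The monoid $P_\sigma$ is finitely generated and $P_\sigma^{\gp}=M$. We write $\chi^m$ for the monomial of $m\in M$. The scheme $X_\sigma$ is the disjoint union of the orbits $O_\tau$, where $\tau$ runs over the faces of $\sigma$. A point lies in $O_\tau$ if and only if the $p\in P_\sigma$ with $\chi^p\neq0$ at that point are exactly those in $\tau^\perp$. For a ray $\rho$, the closure of $O_\rho$ is denoted by $V(\rho)$. For a fan $\Sigma$, finite or not, the $X_\sigma$ glue to a separated $S$-scheme $X_\Sigma$.

A cone $\sigma$ is \emph{simplicial} if the primitive vectors $v_1,\dots,v_r$ of its rays are linearly independent. Then $\mult(\sigma)$ is the index of $\bigoplus\ZZ v_i$ in $N_\sigma=N\cap\RR\sigma$, and $\sigma$ is \emph{non-singular} if $\mult(\sigma)=1$. The multiplicity of a face divides that of the cone. Over a field, the $V(\rho)$ are normal, and the smooth locus of $X_\sigma$ is the union of the $X_\tau$ for the non-singular faces $\tau$. In particular it contains all points of codimension one.

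\subsection{Toroidal embeddings}
Let $X$ be a geometrically integral normal scheme, separated and of finite type over a field $k$, and let $U\subset X$ be open. A \emph{toric neighborhood} is a pair of \'etale morphisms $X\leftarrow W\to X_\sigma$ over $k$, with $\sigma$ simplicial, such that $U$ and $T$ have the same preimage in $W$. The pair $(X,U)$ is a \emph{good toroidal embedding} if toric neighborhoods cover $X$. It is \emph{tame} if those with $\mult(\sigma)$ invertible in $k$ cover $X$.

\subsection{Log structures}
Log structures $\alpha:\MMM\to\OO_Z$ are taken in the \'etale topology. We write $\MMM$ multiplicatively and $\Mbar=\MMM/\OO^*$ additively. A bar denotes the class of a section in $\Mbar$. The following facts are immediate from the definitions.

\begin{itemize}
\item[(L1)] If $\MMM$ is fine, two sections with the same class differ by a unique unit. Hence a morphism of fine log structures is an isomorphism if it is bijective on the stalks of $\Mbar$. The function $\alpha(s)$ is nonzero at a geometric point $z$ if and only if $\bar s_z=0$.

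\item[(L2)] Let $Q$ be a fine monoid, let $a:Q\to\Gamma(Z,\OO)$ be a homomorphism, and let $\MMM_a$ be the associated log structure. Morphisms $\MMM_a\to\MMM$ correspond to homomorphisms $Q\to\Gamma(Z,\MMM)$ lifting $a$. The stalk $\Mbar_{a,z}$ is the quotient of $Q$ by $\{q\mid a(q)(z)\ne0\}$.
\end{itemize}

The \emph{canonical log structure} $\MMM_X$ of $X=X_\Sigma$ is associated on $X_\sigma$ to $P_\sigma\to\OO$. At a point of $O_\tau\subset X_\sigma$, the stalk of $\Mbar_X$ is the quotient $\Pbar_\tau$ of $P_\sigma$. For a toroidal embedding $(X,U)$, the canonical log structure is the sheaf of functions that are invertible over $U$. The two definitions agree for toric varieties over a field \cite[11.6]{K2}.

\section{Free Resolutions of Monoids}

\subsection{The minimal free resolution}

\begin{Definition}
An \emph{admissible free resolution} of a monoid $Q$ is an injective homomorphism $\iota:Q\to F\cong\NN^r$ such that each element of $F$ has a positive multiple in $\iota(Q)$. It is \emph{minimal} if every admissible free resolution of $Q$ factors uniquely through it.
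\end{Definition}

\begin{Lemma}\label{mfr}
Let $\sigma$ be a simplicial cone with primitive ray vectors $v_1,\dots,v_r$. The minimal free resolution of $\Pbar_\sigma$ is
\[
\iota:\Pbar_\sigma\to\NN^r,\qquad p\mapsto(\langle p,v_i\rangle)_i .
\]
\end{Lemma}

\begin{proof}
The same formula defines a map $M\to\ZZ^r$. Its kernel is $\sigma^\perp\cap M$, its cokernel is finite, and the preimage of $\NN^r$ is $P_\sigma$. Hence $\iota$ is admissible.

Any admissible $j:\Pbar_\sigma\to\NN^{r'}$ identifies $\Pbar_\sigma^{\gp}\otimes\QQ$ with $\QQ^{r'}$, and the cone spanned by $\Pbar_\sigma$ with the positive orthant. So $r'=r$, and the unique linear map $\phi$ with $j=\phi\iota$ carries the orthant onto itself. After reordering the coordinates of $j$, it is diagonal with positive rational entries $c_i$. Now $c_i\langle M,v_i\rangle\subset\ZZ$ and $\langle M,v_i\rangle=\ZZ$. Thus the $c_i$ are integers and $\phi(\NN^r)\subset\NN^r$.
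\end{proof}

\subsection{Admissible FR morphisms}
Let $X$ be either the toric variety of a simplicial fan over $S$, or a good toroidal embedding over $S=\Spec k$. Its \emph{boundary divisors} are the $V(\rho)$ in the first case, and the irreducible components of $X-U$ in the second. A \emph{level} $\nn$ assigns a positive integer to each of them.

Let $\xi$ be a geometric point of $X$ and $\iota:\Mbar_{X,\xi}\to F$ the minimal free resolution. Each basis element $e$ of $F$ belongs to a boundary divisor, whose level we denote by $n(e)$. In the toric case, the element $e_i$ of Lemma~\ref{mfr} belongs to $V(\rho_i)$, where $\rho_i$ is the ray of $v_i$. In the toroidal case, take $h\in\MMM_{X,\xi}$ whose class is a positive multiple of $e$. In a toric neighborhood the zero set of $h$ is the preimage of the normal variety $V(\rho_i)$. It is therefore a single branch of $X-U$ at $\xi$, and $e$ belongs to the component containing this branch. These are the conventions of \cite{I}.

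\begin{Definition}\label{admissible}
A morphism of fine log schemes $f:(Z,\MMM)\to(X,\MMM_X)$ is an \emph{admissible FR morphism of type $\nn$} if, at each geometric point $z$, some isomorphism $\Mbar_z\cong F$ turns $\Mbar_{X,f(z)}\to\Mbar_z$ into the composite
\[
\Mbar_{X,f(z)}\xrightarrow{\ \iota\ }F\xrightarrow{\ e\,\mapsto\,n(e)e\ }F .
\]
These morphisms, with strict morphisms over $(X,\MMM_X)$ as arrows, form a category fibered in groupoids $\pi:\XXX_{(X,\nn)}\to X$.
\end{Definition}

This category is a stack for the \'etale topology, because \'etale sheaves glue and the conditions are \'etale local.

Consider the case $X=X_\sigma$. Let $n_i$ be the level of the ray of $v_i$. Write $\XXX_\sigma$ for the stack, and put
\[
P=P_\sigma,\qquad b_i=n_iv_i,\qquad \beta:M\to\ZZ^r,\quad \beta(m)=(\langle m,b_i\rangle)_i .
\]
Then $\beta$ has finite cokernel and $P=\beta^{-1}(\NN^r)$. We do not assume that $\sigma$ is full-dimensional.

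\begin{Lemma}\label{objects}
An object of $\XXX_\sigma$ over an $S$-scheme $Z$ is the same as a fine log structure $\MMM$ on $Z$ with a homomorphism $\eta:P\to\Gamma(Z,\MMM)$ satisfying the following condition.
\begin{itemize}
\item[$(*)$] For each geometric point $z$ there are a subset $I\subset\{1,\dots,r\}$ and an isomorphism $\Mbar_z\cong\NN^I$ under which $\overline{\eta(p)}_z=(\langle p,b_i\rangle)_{i\in I}$ for all $p\in P$.
\end{itemize}
Its image $f:Z\to X_\sigma$ under $\pi$ is given by $f^*\chi^p=\alpha(\eta(p))$.
\end{Lemma}

\begin{proof}
By (L2), pairs $(\MMM,\eta)$ correspond to morphisms $f$ of log schemes to $X_\sigma$. Let $\sigma_I$ be the face spanned by the $v_i$ with $i\in I$. If $f(z)\in O_{\sigma_I}$, then Lemma~\ref{mfr} for $\sigma_I$ shows that admissibility at $z$ is condition $(*)$ with this $I$. Conversely, $(*)$ with a given $I$ forces $f(z)\in O_{\sigma_I}$. Indeed, by (L1) the function $f^*\chi^p$ is then nonzero at $z$ exactly when $p\in\sigma_I^\perp$.
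\end{proof}

\section{The Moduli Stack of Admissible FR Morphisms}

\subsection{The toroidal theorem}

\begin{Theorem}[{\cite[Theorem 3.3 and Corollary 3.10]{I}}]\label{toroidal}
Let $(X,U)$ be a good toroidal embedding over $k$ with a level $\nn$. Then $\XXX_{(X,\nn)}$ is a smooth tame algebraic stack of finite type over $k$ with finite diagonal. The morphism $\pi$ is a coarse moduli map and is an isomorphism over $U$. If $(X,U)$ is tame and all levels are invertible in $k$, then $\XXX_{(X,\nn)}$ is a separated Deligne--Mumford stack.

If all levels are $1$, the following also hold.
\begin{enumerate}
\item The morphism $\pi$ is an isomorphism over the smooth locus $X_{\sm}$.
\item Let $\YYY$ be a smooth separated Deligne--Mumford stack over $k$ with a coarse moduli map $f:\YYY\to X$. Then $f$ lifts to $\XXX_{(X,\nn)}$, uniquely up to a unique isomorphism.
\end{enumerate}
\end{Theorem}

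In \cite{I}, part (2) assumes that $(X,U)$ is tame. Satriano observed that this is unnecessary \cite[Remark 3.3]{S}, and our proof does not use it.

\subsection{Frames}
We first treat $\XXX_\sigma$ over an arbitrary scheme $S$, with the notation of Lemma~\ref{objects}. Put $H=\GG_{m,S}^r$ and $Y=\Aff^r_S\times_S T$. Define $\lambda:H\to T$ by $\lambda(t)(m)=t^{\beta(m)}$, and let $H$ act on $Y$ by
\[
t\cdot(x,u)=(tx,\ u\,\lambda(t)^{-1}).
\]

\begin{Definition}
A \emph{frame} of an object $(\MMM,\eta)$ over $Z$ is a tuple $s\in\Gamma(Z,\MMM)^r$ such that
\begin{equation}\label{frame}
\overline{\eta(p)}=\sum_i\langle p,b_i\rangle\,\bar s_i\qquad\text{for all }p\in P .
\end{equation}
\end{Definition}

\begin{Proposition}\label{quotient}
The scheme $Y$ represents framed objects, and forgetting the frame induces an isomorphism $[Y/H]\cong\XXX_\sigma$. The composite $q:Y\to X_\sigma$ is given by $q^*\chi^p=u(p)\,x^{\beta(p)}$.
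\end{Proposition}

\begin{proof}
\emph{Step 1. The frames of an object form an $H$-torsor in the \'etale topology.}
Let $z$ be a geometric point, and identify $\Mbar_z$ with $\NN^I$ as in $(*)$. Choose $s_1,\dots,s_r\in\MMM_z$ with
\begin{equation}\label{stalk}
\bar s_{i,z}=e_i\quad(i\in I),\qquad \bar s_{i,z}=0\quad(i\notin I).
\end{equation}
Then \eqref{frame} holds at $z$. Since $P$ is finitely generated, it holds on an \'etale neighborhood of $z$. So frames exist locally.

For each $i$ there are $p_i\in P$ and $c>0$ with $\beta(p_i)=ce_i$. Every frame satisfies $c\,\bar s_i=\overline{\eta(p_i)}$. This determines $\bar s_i$, because the stalks of $\Mbar$ are free monoids. By (L1), two frames differ by a unique element of $H$. It also follows that every frame satisfies \eqref{stalk} at every point.

\emph{Step 2. Framed objects are points of $Y$.}
Given $(x,u)\in Y(Z)$, let $\MMM_x$ be the log structure associated to $\NN^r\to\Gamma(Z,\OO)$, $a\mapsto x^a$. Let $\epsilon_i\in\Gamma(Z,\MMM_x)$ be the image of $e_i$, and put
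\[
E(x,u)=\bigl(\MMM_x,\ p\mapsto u(p)\,\epsilon^{\beta(p)}\bigr).
\]
By (L2) this pair satisfies $(*)$ with $I=\{i\mid x_i(z)=0\}$, and $\epsilon$ is a frame of it.

Conversely, let $(\MMM,\eta,s)$ be a framed object. Define its \emph{coordinates} $(x,u)$ by
\begin{equation}\label{coordinates}
x_i=\alpha(s_i),\qquad \eta(p)=u(p)\,s^{\beta(p)} .
\end{equation}
By \eqref{frame} and (L1), the unit $u(p)$ exists and is unique. Hence $u$ is a homomorphism on $P$, and it extends uniquely to $M=P^{\gp}$. Thus $(x,u)\in Y(Z)$. Isomorphic framed objects have the same coordinates, and those of $(E(x,u),\epsilon)$ are $(x,u)$.

By (L2) there is a unique morphism $\MMM_x\to\MMM$ sending $\epsilon$ to $s$. By \eqref{coordinates} it respects the maps from $P$. At a point $z$, equation \eqref{stalk} and (L1) give $\{i\mid x_i(z)=0\}=I$, and the map on characteristic stalks is the identity of $\NN^I$. So the morphism is an isomorphism by (L1). Each framed object is therefore uniquely isomorphic to a unique $(E(x,u),\epsilon)$. These constructions commute with pullback.

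\emph{Step 3.} By \eqref{coordinates}, replacing $s$ by $ts$ replaces $(x,u)$ by $t\cdot(x,u)$. By Step 2, an isomorphism $E(x',u')\to E(x,u)$ is the same as a frame of $E(x,u)$ with coordinates $(x',u')$. By Step 1, this is the same as an element $t\in H(Z)$ with $t\cdot(x,u)=(x',u')$. Thus $E$ is a fully faithful functor from the action groupoid to the stack $\XXX_\sigma$. It is \'etale locally essentially surjective, since frames exist locally. Hence $[Y/H]\cong\XXX_\sigma$. The formula for $q$ follows by applying $\alpha$ to \eqref{coordinates}.
\end{proof}

We now read off the geometry of $\XXX_\sigma$. Put
\[
\mu_\sigma=[N_\sigma:\textstyle\bigoplus\ZZ b_i]=\mult(\sigma)\,n_1\cdots n_r .
\]

\begin{Proposition}\label{affine}
\begin{enumerate}
\item The stack $\XXX_\sigma$ is algebraic and smooth over $S$. The morphism $\pi$ is quasi-compact and has finite diagonal.
\item If $\mu_\sigma$ is invertible on $S$, then $\XXX_\sigma$ is Deligne--Mumford.
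\item For any affine scheme $X'$ over $X_\sigma$, the base change $\pi':\XXX'\to X'$ of $\pi$ is a coarse moduli map, and $\pi'_*$ is exact on quasi-coherent sheaves.
\item If $\mu_\sigma=1$, then $\pi$ is an isomorphism.
\end{enumerate}
\end{Proposition}

\begin{proof}
Both $H$ and $Y$ are smooth and affine over $S$. So $[Y/H]$ is algebraic and smooth, with atlas $Y$, and $\pi$ is quasi-compact.

Write $N=N_\sigma\oplus N'$. Let $T'\subset T$ be the subtorus with cocharacter lattice $N'$, and put $Y'=\Aff^r\times T'\subset Y$. The base change of $Y'\to[Y/H]$ to the atlas is the action map $H\times Y'\to Y$. After the substitution $x'=tx$ in the source, this is the product of the identity of $\Aff^r$ with
\[
H\times T'\to T,\qquad (t,u)\mapsto u\,\lambda(t)^{-1}.
\]
On cocharacters this homomorphism is injective, with image $\bigoplus\ZZ b_i\oplus N'$ of index $\mu_\sigma$. It is thus an isogeny of degree $\mu_\sigma$. Therefore $Y'\to\XXX_\sigma$ is finite locally free of degree $\mu_\sigma$, and it is \'etale when $\mu_\sigma$ is invertible. This proves (2).

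The diagonal of $\pi$ pulls back along this cover to $Y'\times_{\XXX_\sigma}Y'\to Y'\times_{X_\sigma}Y'$. This is a morphism from a finite $Y'$-scheme to a separated one, so it is finite. This completes (1).

Next, $q$ is the base change to $S$ of the ring map
\[
\ZZ[P]\to A=\ZZ[\NN^r\oplus M],\qquad p\mapsto(\beta(p),p).
\]
The action of $H$ is the $\ZZ^r$-grading with $\deg(a,m)=a-\beta(m)$. Since $P=\beta^{-1}(\NN^r)$, the part of degree zero is exactly $\ZZ[P]$. Let $X'=\Spec B$. Quasi-coherent sheaves on $\XXX'$ are graded modules over $A\otimes_{\ZZ[P]}B$, and $\pi'_*$ takes the part of degree zero. So $\pi'_*$ is exact and $\Gamma(\XXX',\OO)=B$. Now (3) follows from (Q), applied to the affine cover $Y'\times_{X_\sigma}X'$.

If $\mu_\sigma=1$, this cover is an isomorphism. Then $\XXX'$ is an affine scheme with ring $B$, which proves (4).
\end{proof}

\subsection{Proof of Theorem~\ref{toroidal}}
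Let $(X,\nn)$ be toric or toroidal, as in section 2.2. A \emph{local model} consists of an affine scheme $W$, \'etale morphisms $X\leftarrow W\to X_\sigma$ over $S$, and a level on the simplicial cone $\sigma$, such that
\[
\XXX_{(X,\nn)}\times_XW\cong\XXX_\sigma\times_{X_\sigma}W\quad\text{over }W .
\]

\begin{Corollary}\label{global}
Suppose that $X$ is covered by local models. Then $\XXX_{(X,\nn)}$ is a smooth tame algebraic stack over $S$ with finite diagonal, and $\pi$ is a quasi-compact coarse moduli map. If every $\mu_\sigma$ in the cover is invertible on $S$, the stack is Deligne--Mumford. The morphism $\pi$ is an isomorphism over the image of any local model with $\mu_\sigma=1$.
\end{Corollary}

\begin{proof}
The properties in Proposition~\ref{affine} (1), (2) and (4) are \'etale local on $X$. So are the exactness of $\pi_*$ and bijectivity on geometric points. Since $X$ is separated over $S$ and $\pi$ has finite diagonal, the diagonal over $S$ is finite.

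It remains to check universality. For an algebraic space $C$, composition with $\pi$ is a map of sheaves on the \'etale site of $X$,
\[
\Hom(X',C)\to\Hom(\XXX_{(X,\nn)}\times_XX',C).
\]
By Proposition~\ref{affine} (3), it is bijective when $X'$ is affine and factors through a local model. Every \'etale $X$-scheme is covered by such $X'$, so the map is an isomorphism of sheaves.
\end{proof}

From now on in this section, $(X,U)$ is a good toroidal embedding.

\begin{proof}[Proof of Theorem~\ref{toroidal}, except \textup{(2)}]
Let $\xi\in X$ be a closed point. Take a toric neighborhood $X\leftarrow W\to X_\sigma$ and a point $w\in W$ over $\xi$. Replacing $\sigma$ by a face and shrinking $W$, we may assume that $w$ maps into $O_\sigma$. For each ray $\rho$ of $\sigma$, the preimage of $V(\rho)$ in $W$ is then normal and contains $w$. Shrink $W$ around $w$ so that it is affine and all these preimages are irreducible. Each of them dominates one component of $X-U$. Give $\rho$ the level of that component.

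The canonical log structures of $X$ and $X_\sigma$ have the same pullback to $W$. By construction they give the same integers $n(e)$ at every point of $W$. So the two moduli problems coincide over $W$, and $W$ is a local model.

These models cover $X$, so Corollary~\ref{global} applies. The stack is of finite type because $X$ and $\pi$ are quasi-compact, and it is separated because its diagonal is finite. If $(X,U)$ is tame and the levels are invertible in $k$, we can choose the models with all $\mu_\sigma$ invertible. If $\xi\in U$, then $\sigma=0$. If $\xi\in X_{\sm}$, then $\sigma$ is non-singular. So $\mu_\sigma=1$ in the first case, and also in the second case when all levels are $1$. This gives the isomorphisms over $U$ and over $X_{\sm}$.
\end{proof}

For (2) we use frames once more.

\begin{Lemma}\label{lift}
Assume that all levels are $1$. Let $Z$ be a regular noetherian scheme. Let $g:Z\to X$ send the generic points into $U$ and the points of codimension one into $X_{\sm}$. Then $g$ lifts to $\XXX_{(X,\nn)}$, uniquely up to a unique isomorphism.
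\end{Lemma}

\begin{proof}
The lifts form a stack on the \'etale site of $Z$, so the assertion is local. Using a local model, we may assume that $X=X_\sigma$ and that $Z$ is integral. Let $\psi(m)=g^*\chi^m$, a nonzero rational function on $Z$.

By Proposition~\ref{quotient}, a framed lift is a point $(x,u)\in Y(Z)$ with $\psi(p)=u(p)x^{\beta(p)}$ for all $p\in P$. This forces $x_i\neq0$, and it determines $u$ from $x$. On a normal scheme, a rational function is a unit exactly when its divisor is zero. So a framed lift is the same as a tuple of nonzero regular functions $x_i$ with
\begin{equation}\label{div}
\operatorname{div}\psi(m)=\sum_i\langle m,v_i\rangle\operatorname{div}x_i\qquad\text{for all }m\in M .
\end{equation}

For a prime divisor $D$ of $Z$, let $w_D\in N$ be the functional $m\mapsto\operatorname{ord}_D\psi(m)$. It is zero for all but finitely many $D$. The generic point of $D$ maps into $X_\tau$ for some non-singular face $\tau$. Then $w_D$ is non-negative on $P_\tau$, so $w_D\in\tau\cap N$. Hence $w_D=\sum_ia_{i,D}v_i$ with $a_{i,D}\in\NN$. As the $v_i$ are linearly independent, \eqref{div} is equivalent to
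\[
\operatorname{div}x_i=\sum_Da_{i,D}\,D\qquad(1\le i\le r).
\]
Since $Z$ is regular, these effective divisors have local equations, which are unique up to units. Thus framed lifts exist locally, and any two are related by a unique element of $H$. By Proposition~\ref{quotient}, lifts exist locally and any two are uniquely isomorphic.
\end{proof}

\begin{proof}[Proof of \textup{(2)} in Theorem~\ref{toroidal}]
The stack $\YYY$ is connected, because $X$ is connected and $f$ is universal. Being smooth, it has pure dimension $\delta$. Let $Z\to\YYY$ be \'etale with $Z$ affine. Since $f$ is injective on geometric points, $Z\to X$ is quasi-finite. Since $f$ is surjective, some such $Z$ dominates $X$, and so $\delta=\dim X$. Each $Z\to X$ therefore preserves the codimension of points, and Lemma~\ref{lift} applies to it. By their uniqueness, the resulting lifts descend to a lift of $f$, which is unique up to a unique isomorphism.
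\end{proof}

\section{Toric Algebraic Stacks}

\subsection{The definition}
Fix a scheme $S$, a simplicial fan $\Sigma$ in $N_\RR$, and a level $\nn=\{n_\rho\}$ on its rays. These data form a \emph{stacky fan}, written $(\Sigma,\Sigma^0_\nn)$ in \cite{I}. It is \emph{tame over $S$} if all $\mult(\sigma)$ and all $n_\rho$ are invertible on $S$. Equivalently, all $\mu_\sigma$ are invertible.

A \emph{skeleton} on an $S$-scheme $Z$ is a Zariski sheaf of submonoids $\SSS$ of the constant sheaf $M$, with a homomorphism $a:\SSS\to\OO_Z$. Each stalk of $\SSS$ must be $P_\sigma$ for some $\sigma\in\Sigma$, and a section must be invertible exactly when its image under $a$ is. The scheme $X_\Sigma$ carries a skeleton $\UU$ with stalk $P_\tau$ along $O_\tau$. Pulling back $\UU$ is a bijection from $\Hom_S(Z,X_\Sigma)$ to the set of skeletons on $Z$ \cite[Theorem on p.~10]{AMRT}.

\begin{Definition}[{\cite[Definition 4.2]{I}}]\label{toricdef}
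An object of the \emph{toric algebraic stack} $\XXX_{(\Sigma,\Sigma^0_\nn)}$ over $Z$ consists of a skeleton $(\SSS,a)$, a fine log structure $(\MMM,\alpha)$, and a homomorphism of \'etale sheaves $\eta:\SSS\to\MMM$ with $\alpha\eta=a$. Whenever $\SSS_z=P_\sigma$, the induced map $\Pbar_\sigma\to\Mbar_z$ must be isomorphic to the minimal free resolution followed by $e_\rho\mapsto n_\rho e_\rho$. Arrows over $Z$ exist only between objects with equal skeletons. They are the isomorphisms of log structures compatible with $\eta$.

Taking the skeleton defines $\pi:\XXX_{(\Sigma,\Sigma^0_\nn)}\to X_\Sigma$. The \emph{canonical torus embedding} sends $u\in T(Z)$ to the object with $\SSS=M$, $\MMM=\OO_Z^*$ and $a=\eta=u$.
\end{Definition}

\subsection{The main theorem}

\begin{Theorem}[{\cite[Theorem 4.6]{I}}]\label{toric}
Over any scheme $S$, the stack $\XXX_{(\Sigma,\Sigma^0_\nn)}$ is algebraic, smooth, tame and locally of finite type, and its diagonal is finite. Moreover:
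\begin{enumerate}
\item The morphism $\pi:\XXX_{(\Sigma,\Sigma^0_\nn)}\to X_\Sigma$ is a coarse moduli map.
\item The canonical torus embedding is an open immersion with dense image.
\item If $\Sigma$ is finite, the stack is of finite type over $S$.
\item If the stacky fan is tame over $S$, the stack is Deligne--Mumford.
\item If $\Sigma$ is non-singular and all levels are $1$, then $\pi$ is an isomorphism.
\end{enumerate}
\end{Theorem}

\begin{proof}
At a point of $O_\tau\subset X_\sigma$, the stalk $P_\tau$ of $\UU$ is obtained from $P_\sigma$ by inverting $P_\sigma\cap\tau^\perp$. These elements already map to units there. So the log structure associated to $\UU$ is the canonical one. For $f:Z\to X_\Sigma$, a homomorphism $\eta:f^{-1}\UU\to\MMM$ over $\OO_Z$ is therefore the same as a morphism $f^*\MMM_{X_\Sigma}\to\MMM$. The conditions on stalks in Definitions~\ref{toricdef} and~\ref{admissible} are identical. Thus
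\[
\XXX_{(\Sigma,\Sigma^0_\nn)}\cong\XXX_{(X_\Sigma,\nn)},\qquad \pi^{-1}(X_\sigma)\cong\XXX_\sigma .
\]

The affine open subsets of the $X_\sigma$ are then local models covering $X_\Sigma$. Corollary~\ref{global} gives the first assertion, together with (1), (4) and (5). If $\Sigma$ is finite, then $X_\Sigma$ is quasi-compact over $S$. Since $\pi$ is quasi-compact, (3) follows.

Finally, the zero cone has $\mu_0=1$, so $\pi$ is an isomorphism over the open subscheme $T$. The canonical torus embedding is a section of $\pi$ over $T$, and hence an open immersion. Its preimage in the atlas $\Aff^r\times T$ of $\XXX_\sigma$ is $\GG_m^r\times T$, which is dense. This proves (2).
\end{proof}

\begin{Remark}
The converse of (4), also due to Iwanari, is visible in the same presentation. The stabilizer of a point $(0,u)\in Y$ is $\ker\lambda$, a diagonalizable group scheme of order $\mu_\sigma$. It is non-reduced over any point of $S$ whose residue characteristic divides $\mu_\sigma$.
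\end{Remark}

\end{document}
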